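\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\ee}{\varepsilon}
\newcommand{\hess}{{\rm Hess}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the Poincar\'e\,--\,Birkhoff theorem\\
for Hamiltonian flows on nonconvex domains.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
\small
{\sc Abstract.}
We give an elementary proof of the higher-dimensional
Poincar\'e\,--\,Birkhoff theorem of Fonda and Ure\~na. It covers both the
general and the nondegenerate case, and does not need uniqueness for initial
value problems. The action is discretized and constrained at a single instant;
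the avoiding rays condition then says that the constraint is inactive. The
topology of the domain plays no role, so that the interior of an embedded
sphere may be replaced by any bounded open set with $C^1$ boundary.
\end{quote}

\section{Introduction}

An area-preserving homeomorphism of a closed annulus which turns the two
boundary circles in opposite directions has at least two fixed points. This
statement was conjectured by Poincar\'e~\cite{Poi} and proved by
Birkhoff~\cite{Bir}, and it has become a standard way of finding periodic
solutions of planar Hamiltonian systems.

\medbreak

With $N$ degrees of freedom one looks for $N+1$ periodic solutions, or $2^N$ in
the nondegenerate case. Conley and Zehnder~\cite{ConZeh} and
Szulkin~\cite{Szu1,Szu2} obtained results of this type by prescribing the
behavior of the Hamiltonian at infinity. Moser and
Zehnder~\cite[Theorem~2.21]{MosZeh} used instead a twist condition on the
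boundary of a convex set, for maps which are near the identity or have a
monotone twist. Fonda and Ure\~na removed these two restrictions for
Hamiltonian flows, both on convex sets~\cite{FonUre0,FonUre1} and on the
interior of any embedded sphere~\cite{FonUre2}; see also~\cite{FonGid} for a
unified treatment of several twist conditions. Our purpose is to give a simple
proof of the main theorem of~\cite{FonUre2}.

\medbreak

In order to state it, write $z=(x,y)\in\R^N\times\R^N$ and $J(x,y)=(y,-x)$, and
consider the system
$$
\dot z=J\nabla H(t,z)\,.
\leqno{\hspace{5mm}(HS)}
$$
Here, $H:\R\times\R^{2N}\to\R$ has period $T$ in $t$ and period $2\pi$ in each
component of $x$, and both $H$ and $\nabla H=\nabla_zH$ are continuous. By a
{\em translation} we mean the addition of an element of $2\pi\Z^N$ to $x$. Two
solutions are {\em geometrically distinct} if they do not differ by a
translation. When $\hess H=\hess_{\!z}H$ exists and is continuous, a
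$T$-periodic solution $z$ is {\em nondegenerate} if the only $T$-periodic
solution of $\dot w=J\,\hess H(t,z(t))\,w$ is $w=0$.

\medbreak

Let $D\subseteq\R^N$ be a nonempty bounded open set with $C^1$ boundary
$\mathcal S$. By this we mean that, near each point of $\mathcal S$, the set
$D$ is defined by an inequality $f<0$, where $f$ is $C^1$ and $\nabla f\ne0$.
Denote by $\nu$ the unit outward normal, and set
$$
\mathscr R_\pm(y):=\{\pm\lambda\nu(y):\lambda\ge0\}\,,\qquad y\in\mathcal S\,.
$$
Following~\cite{FonUre2}, we say that the {\em avoiding inward rays condition}
holds if all noncontinuable solutions of $(HS)$ with $y(0)\in\overline D$ exist
on $[0,T]$ and satisfy
\begin{equation}\label{arc}
y(0)\in\mathcal S\quad\Rightarrow\quad x(T)-x(0)\notin\mathscr R_-(y(0))\,.
\end{equation}
With $\mathscr R_+$ in the place of $\mathscr R_-$ one has the {\em avoiding
outward rays condition}.

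\begin{theorem}\label{main}
Assume one of the two avoiding rays conditions. Then:
\begin{enumerate}
\item[(a)] System $(HS)$ has at least $N+1$ geometrically distinct $T$-periodic
solutions with $y(0)\in D$.
\item[(b)] Their number is at least $2^N$ if $\hess H$ exists and is
continuous, and every $T$-periodic solution with $y(0)\in D$ is nondegenerate.
\end{enumerate}
\end{theorem}

By the Jordan\,--\,Brouwer theorem, the interior of a $C^1$ embedded sphere is
an allowed choice of $D$. In this case, Theorem~\ref{main}
is~\cite[Theorem~1.1]{FonUre2}.

\medbreak

The proof in~\cite{FonUre2} starts from a differentiable Schoenflies theorem,
which provides a function vanishing on $D$ and having no critical points outside
$\overline D$. After regularizing $H$, this function is carried along the flow
and used to modify the Hamiltonian. The resulting action functional on
$H^{1/2}$ is then studied by means of an infinite-dimensional relative category
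for {\em (a)}, and of a finite-dimensional reduction followed by a further
modification for~{\em (b)}.

\medbreak

These steps will not be needed here. To motivate our argument, restrict the
action to the loops with $y(0)\in\overline D$. Formally, a constrained critical
point is a solution of $(HS)$ whose $x$ component may jump at $t=0$ when
$y(0)\in\mathcal S$. The jump is a Lagrange multiplier: it is normal to
$\mathcal S$ and has a definite sign, and this is just what~(\ref{arc})
forbids. We turn this remark into a proof by working with step functions and
replacing the constraint with a penalty. The penalty may well have critical
points far from $D$, but a bound on the action keeps us away from them. This is
why the shape of $D$ does not matter. The only topological tool in the proof of
{\em (a)} is Schauder's fixed point theorem, while {\em (b)} uses the Morse
inequalities in finite dimensions.

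\medbreak

Several ingredients are borrowed. The use of a function of $y(0)$ which
vanishes on $D$ and grows in the normal direction is due to Fonda and
Ure\~na~\cite{FonUre1,FonUre2}; we add it to the action instead of building it
into the Hamiltonian. Discrete actions were used by Chaperon~\cite{Chap} and by
Robbin and Salamon~\cite{RobSal}. Ours is that of the symplectic Euler scheme,
which only approximates $(HS)$ but makes sense without a flow. Long gradient
lines meeting prescribed cycles are a known device for cuplength estimates in
Floer theory, see Schwarz~\cite{Sch} and Albers and Hein~\cite{AlbHei}; in our
setting they can be produced by a fixed point argument. Finally, the homological
step in {\em (b)} is the usual one for saddle point theorems,
cf.~\cite{Cha0,Liu}.

\medbreak

After some normalizations in Section~\ref{sec2}, the discrete action is studied
in Section~\ref{sec3}. Parts {\em (a)} and {\em (b)} of Theorem~\ref{main} are
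proved in Sections~\ref{sec4} and~\ref{sec5}, respectively. Two textbook
results are recalled in the Appendix (Section~\ref{appendix}).

\section{Preparing the Hamiltonian and the domain}\label{sec2}

In this section we make some standard reductions and define the penalty.
Rescaling time and shifting the variable $y$, we assume that $T=1$ and
$0\in D$. Moreover, $(x,y)$ solves $(HS)$ if and only if $(-x,y)$ solves the
system with Hamiltonian $-H(t,-x,y)$. This change preserves nondegeneracy and
exchanges the two avoiding rays conditions, so we assume the {\em inward}
one,~(\ref{arc}).

\medbreak

There is some $R>0$ such that all solutions with $y(0)\in\overline D$ satisfy
$|y(t)|<R$ on $[0,1]$. Indeed, by Lemma~\ref{kamke}, every sequence of solutions
starting in $[0,2\pi]^N\times\overline D$ has a subsequence which converges
uniformly on $[0,1]$. Multiply $H$ by a smooth, compactly supported function of
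$y$ which equals $1$ for $|y|\le R$. A solution of the new system with
$y(0)\in\overline D$ solves the old one as long as $|y|\le R$, and hence it
cannot reach $|y|=R$ during $[0,1]$. Thus, both systems have the same solutions
on $[0,1]$ with $y(0)\in\overline D$, and the Hamiltonians agree near them. We
may therefore assume that, for some $M>0$,
\begin{equation}\label{bound}
|H(t,z)|\le M\,,\qquad|\nabla H(t,z)|\le M\,,\qquad\text{for every }(t,z)\,.
\end{equation}
We denote by $\mathscr Z$ the set of solutions $z:[0,1]\to\R^{2N}$ with
$z(0)=z(1)$ and $y(0)\in D$; they extend to $1$-periodic solutions. We assume
that $\mathscr Z$ has a {\em finite} number $m\ge0$ of elements up to
translations, since otherwise Theorem~\ref{main} holds.

\medbreak

Using a partition of unity, glue the local defining functions of $D$ with the
constants $-1$ on $D$ and $1$ on $\R^N\setminus\overline D$. We obtain a $C^1$
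function $\rho:\R^N\to\R$, equal to $1$ outside a ball, such that
$$
D=\{\rho<0\}\,,\qquad\mathcal S=\{\rho=0\}\,,\qquad
\nabla\rho\text{ is a positive multiple of $\nu$ on }\mathcal S\,.
$$
Mollifying it, we find smooth functions $\rho_n$, equal to $1$ outside a ball,
with $\rho_n\to\rho$ and $\nabla\rho_n\to\nabla\rho$ uniformly. The penalty is
$$
P_n(y):=n\,\big(\max\{\rho_n(y),0\}\big)^3.
$$
It is a nonnegative $C^2$ function, equal to $n$ outside a ball. On any given
compact subset of $D$ it vanishes for $n$ large. From now on we only consider
integers $n\ge2$ so large that $P_n(0)=0$.

\section{The action on step functions}\label{sec3}

We now introduce a sequence of finite-dimensional functionals, and show that
their almost critical points approach $\mathscr Z$. Divide $[0,1]$ into the
intervals $I_k=[\frac{k-1}n,\frac kn[$\,, $k=1,\dots,n$, adding the point $1$ to
the last one. Let $E_n$ be the space of functions $z:[0,1]\to\R^{2N}$ taking a
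constant value $(x^k,y^k)$ on each $I_k$. With the convention $y^{n+1}:=y^1$,
we define on $E_n$ the $C^1$ functions
$$
Q(z):=\sum_{k=1}^n\langle x^k,y^{k+1}-y^k\rangle\,,\qquad
\Phi_n(z):=Q(z)+\int_0^1H(t,z(t))\,dt+P_n(y(0))\,.
$$
Notice that $Q$ does not change when a constant is added to $z$; hence,
$\Phi_n$ is invariant under translations. Gradients, Hessians and the norm
$\|\cdot\|$ on $E_n$ will refer to the scalar product
$$
(z|w):=\langle z(0),w(0)\rangle+\int_0^1\langle z(t)-z(0),w(t)-w(0)\rangle\,dt\,.
$$
It is chosen so that $z$ is orthogonal to the constants exactly when $z(0)=0$.

\medbreak

Write $Q(z)=\frac12(Lz|z)$, with $L$ selfadjoint; the constants belong to
$\ker L$. Let $X\cong\R^N$ be the space of constant functions with $y=0$, let
$E_n^-$ be the sum of the eigenspaces of $L$ with negative eigenvalues, and let
$E_n^+:=(X\oplus E_n^-)^\perp$. The splitting $E_n=X\oplus E_n^-\oplus E_n^+$ is
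orthogonal and $L$-invariant. Since $E_n^-$ is orthogonal to the constants, on
$X\oplus E_n^-$ we have $y(0)=0$ and the penalty vanishes. On the other hand,
$Q\ge0$ on $X\oplus E_n^+$. Thus, $\Phi_n$ has a saddle geometry, with bounds
which do not depend on $n$:
\begin{equation}\label{saddle}
\Phi_n\le Q+M\le M\ \text{ on }X\oplus E_n^-\,,\qquad\quad
\Phi_n\ge-M\ \text{ on }X\oplus E_n^+\,.
\end{equation}

For a continuous function or a step function $z=(x,y)$ we set
$$
\mathcal A(z):=\int_0^1\Big[H(t,z(t))-
\big\langle x(t)-x(0),\nabla_xH(t,z(t))\big\rangle\Big]\,dt\,.
$$
This quantity, which on $\mathscr Z$ is the usual action, is invariant under
translations and continuous with respect to uniform convergence.

\begin{lemma}\label{euler}
Let $z\in E_n$ satisfy $\|\nabla\Phi_n(z)\|\le1$, and set
$\ee:=\|\nabla\Phi_n(z)\|+1/n$. The following hold, with constants depending
only on $M$:
\begin{enumerate}
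\item[(i)] $z(t)=z(0)+\int_0^tJ\nabla H(\tau,z(\tau))\,d\tau+O(\ee)$, for every
$t\in[0,1]$;
\item[(ii)] $y(1)-y(0)=O(\ee)$ and $x(1)-x(0)=-\nabla P_n(y(0))+O(\ee)$;
\item[(iii)] $\Phi_n(z)=\mathcal A(z)+P_n(y(0))+O(\ee)$ and
$\mathcal A(z)=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\nabla H$ evaluated at $(t,z(t))$, the partial derivatives of $\Phi_n$ at
$z$ are
\begin{equation}\label{partial}
\begin{aligned}
\partial_{x^k}\Phi_n&=y^{k+1}-y^k+\textstyle\int_{I_k}\nabla_xH\,dt\,,
&&1\le k\le n\,,\\
\partial_{y^k}\Phi_n&=x^{k-1}-x^k+\textstyle\int_{I_k}\nabla_yH\,dt\,,
&&2\le k\le n\,,\\
\partial_{y^1}\Phi_n&=x^n-x^1+\textstyle\int_{I_1}\nabla_yH\,dt+\nabla P_n(y^1)\,.
\end{aligned}
\end{equation}
Let $w\in E_n$ have as its $2n$ entries unit vectors pointing in the directions
of these derivatives. Then $|w(t)|^2=2$ for every $t$, so that $\|w\|^2\le10$
and
\begin{equation}\label{sum}
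\sum_{k=1}^n\big(|\partial_{x^k}\Phi_n|+|\partial_{y^k}\Phi_n|\big)
=(\nabla\Phi_n(z)|w)\le4\ee\,.
\end{equation}
Summing each of the first two lines of~(\ref{partial}) we get
$$
y^k-y^1=-\int_0^{(k-1)/n}\nabla_xH\,dt+O(\ee)\,,\qquad
x^k-x^1=\int_{1/n}^{k/n}\nabla_yH\,dt+O(\ee)\,,
$$
and {\em (i)} follows from~(\ref{bound}). The first line of~(\ref{partial}) for
$k=n$ and the third line give {\em (ii)}. Finally, using the first line again,
$$
Q(z)=\sum_{k=1}^n\langle x^k-x^1,y^{k+1}-y^k\rangle
=\sum_{k=1}^n\langle x^k-x^1,\partial_{x^k}\Phi_n\rangle
-\int_0^1\langle x(t)-x(0),\nabla_xH\rangle\,dt\,.
$$
Since $x(t)-x(0)=O(1)$ by {\em (i)}, assertion {\em (iii)} follows
from~(\ref{sum}) and~(\ref{bound}).
\end{proof}

The next result is the only place where~(\ref{arc}) is used. Here and below,
the index $n$ of a sequence may range over any infinite set of the integers
under consideration.

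\begin{proposition}\label{compact}
Let $z_n\in E_n$ satisfy $\Phi_n(z_n)\le M+1$ and $\|\nabla\Phi_n(z_n)\|\to0$.
Then, up to translations and along a subsequence, $z_n$ converges uniformly to
some $z\in\mathscr Z$, and $\Phi_n(z_n)\to\mathcal A(z)$.
\end{proposition}

\begin{proof}
Write $z_n=(x_n,y_n)$, and translate so that $x_n(0)\in[0,2\pi]^N$. By
Lemma~\ref{euler}{\em (iii)}, the sequence $P_n(y_n(0))$ is bounded, whence
$\limsup_n\rho(y_n(0))\le0$. Thus, $y_n(0)$ is bounded and its limit points
belong to $\overline D$. By Lemma~\ref{euler}{\em (i)} and the
Ascoli\,--\,Arzel\`a theorem, applied to the $M$-Lipschitz functions
$z_n(0)+\int_0^tJ\nabla H(\tau,z_n(\tau))\,d\tau$, a subsequence of $z_n$
converges uniformly to a solution $z=(x,y)$ of $(HS)$ with
$y(0)\in\overline D$. By Lemma~\ref{euler}{\em (ii)},
$$
y(1)=y(0)\,,\qquad x(1)-x(0)=-\lim_n\nabla P_n(y_n(0))\,.
$$
Now, $\nabla P_n(y_n(0))$ is a nonnegative multiple of $\nabla\rho_n(y_n(0))$,
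which tends to $\nabla\rho(y(0))$. If $y(0)\in\mathcal S$, this last vector is a
positive multiple of $\nu(y(0))$, and so $x(1)-x(0)\in\mathscr R_-(y(0))$,
contradicting~(\ref{arc}). Hence $y(0)\in D$, and $P_n$ vanishes on a fixed
neighborhood of $y(0)$ for $n$ large. It follows that $x(1)=x(0)$ and, by
Lemma~\ref{euler}{\em (iii)}, that $\Phi_n(z_n)\to\mathcal A(z)$.
\end{proof}

\section{Long gradient lines and multiplicity of solutions}\label{sec4}

In this section we obtain $N+1$ solutions by following a gradient line of
$\Phi_n$ which is forced to cross $N$ hyperplanes. Let $e_1,\dots,e_N$ be the
canonical basis of $X$, and let $\xi_j(z)$ denote the $j$-th component of
$x(0)$. This basis is orthonormal, and $\xi_j(z)=(z|e_j)$ for $z\in E_n$.

\begin{lemma}\label{line}
Let $a\in\R$ be given, and set $\ell:=(N+1)n$. The equation
$u'=-\nabla\Phi_n(u)$ has a solution $u:[0,\ell]\to E_n$ such that
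$$
u(0)\in X\oplus E_n^-\,,\qquad u(\ell)\in X\oplus E_n^+\,,\qquad
\xi_j(u(jn))=a\quad\text{for }j=1,\dots,N\,.
$$
\end{lemma}

\begin{proof}
We have $\nabla\Phi_n=L+g$, where $g:E_n\to E_n$ is continuous and bounded.
Complete $e_1,\dots,e_N$ with vectors from $E_n^-$ and $E_n^+$ to an orthonormal
basis $\{e_j\}$ of $E_n$ with $Le_j=\lambda_je_j$. The required conditions read
$(u(\tau_j)|e_j)=a_j$ for every $j$, where
$$
(\tau_j,a_j):=\begin{cases}
(jn,a)&\text{if }j\le N\,,\\
(0,0)&\text{if }e_j\in E_n^+\,,\\
(\ell,0)&\text{if }e_j\in E_n^-\,.
\end{cases}
$$
By variation of constants, it suffices to find a fixed point of the map
$\mathcal K$ given by
$$
(\mathcal Ku)(s):=\sum_j\Big[a_j\exp(\lambda_j(\tau_j-s))
-\int_{\tau_j}^s\exp(\lambda_j(\sigma-s))\,\big(g(u(\sigma))\big|e_j\big)
\,d\sigma\Big]e_j\,.
$$
This is a continuous map of $C([0,\ell],E_n)$ into itself. Its image is bounded
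in the $C^1$ norm, and hence relatively compact. Schauder's theorem provides
the fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
The numbers $\xi_j(z)$, with $z\in\mathscr Z$ and $1\le j\le N$, form a finite
set modulo $2\pi$. Choose $a\in\R$ and $\delta>0$ so that none of them lies in
$[a-\delta,a+\delta]+2\pi\Z$. There is some $\gamma>0$ such that, for all large
$n$, all $z\in E_n$ and $1\le j\le N$,
\begin{equation}\label{slab}
\Phi_n(z)\le M\,,\quad|\xi_j(z)-a|\le\delta\qquad\Rightarrow\qquad
\|\nabla\Phi_n(z)\|\ge\gamma\,.
\end{equation}
Indeed, otherwise Proposition~\ref{compact} would give an element of
$\mathscr Z$ contradicting the choice of $a$ and $\delta$.

\medbreak

Let $u_n$ be given by Lemma~\ref{line}. The function $\Phi_n\circ u_n$ has
derivative $-\|u_n'\|^2=-\|\nabla\Phi_n(u_n)\|^2$. By~(\ref{saddle}) it starts
at a level at most $M$ and ends at a level at least $-M$, so that it takes
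values in $[-M,M]$. By the mean value theorem, for $j=0,\dots,N$ there are
points $s_j\in[jn,(j+1)n]$, depending on $n$, with
$$
\|\nabla\Phi_n(u_n(s_j))\|^2\le2M/n\,.
$$
Let $1\le j\le N$, and let $n$ be large. Then $|\xi_j(u_n(s_j))-a|>\delta$,
by~(\ref{slab}), whereas $\xi_j(u_n(jn))=a$. Let $s_*$ be the first point of
$[jn,s_j]$ at which $|\xi_j(u_n)-a|=\delta$. On $[jn,s_*]$ we have
$\|u_n'\|\ge\gamma$, again by~(\ref{slab}). Since $s_{j-1}\le jn$, we obtain
$$
\Phi_n(u_n(s_{j-1}))-\Phi_n(u_n(s_j))\ge\int_{jn}^{s_*}\|u_n'\|^2\,ds
\ge\gamma\int_{jn}^{s_*}\|u_n'\|\,ds\ge\gamma\delta\,.
$$
Applying Proposition~\ref{compact} successively to the $N+1$ sequences
$u_n(s_j)$, we find $z^{(0)},\dots,z^{(N)}\in\mathscr Z$ with
$$
\mathcal A(z^{(0)})>\mathcal A(z^{(1)})>\dots>\mathcal A(z^{(N)})\,.
$$
As $\mathcal A$ is invariant under translations, these solutions are
geometrically distinct.
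\end{proof}

\section{Morse inequalities and nondegenerate solutions}\label{sec5}

Throughout this section we work under the assumptions of
Theorem~\ref{main}{\em (b)}, so that $\Phi_n$ is of class $C^2$. The following
lemma will show that the discretization does not increase the number of
solutions.

\begin{lemma}\label{hessian}
Let $z_n,\tilde z_n\in E_n$ converge uniformly to the same $z\in\mathscr Z$.
Then, for $n$ large, the operator
$$
B_n:=\int_0^1\hess\Phi_n\big(z_n+s(\tilde z_n-z_n)\big)\,ds
$$
is invertible.
\end{lemma}

\begin{proof}
The matrices
$G_n(t):=\int_0^1\hess H\big(t,z_n(t)+s(\tilde z_n(t)-z_n(t))\big)\,ds$
converge uniformly to $G(t):=\hess H(t,z(t))$. For $n$ large, $P_n$ vanishes on
a fixed ball around $y(0)$, and hence $w\mapsto B_nw$ is the gradient of
$$
w\mapsto Q(w)+\frac12\int_0^1\langle G_n(t)w(t),w(t)\rangle\,dt\,.
$$
Assume that, for infinitely many $n$, there is $w_n\in E_n$ with $B_nw_n=0$ and
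$\max_t|w_n(t)|=1$. Then the right-hand sides of~(\ref{partial}) vanish when
$z$, $\nabla H$ and $P_n$ are replaced by $w_n$, $G_nw_n$ and $0$. The functions
$G_nw_n$ being uniformly bounded, the computation which proved
Lemma~\ref{euler}{\em (i)-(ii)} gives
$$
w_n(t)=w_n(0)+\int_0^tJG_n(\tau)w_n(\tau)\,d\tau+O(1/n)\,,\qquad
w_n(1)-w_n(0)=O(1/n)\,.
$$
By the Ascoli\,--\,Arzel\`a theorem, a subsequence converges uniformly to a
solution of $\dot w=JG(t)w$ with $w(0)=w(1)$ and $\max_t|w(t)|=1$. This
contradicts the nondegeneracy of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
We regard $\Phi_n$ as a function on the complete flat manifold
$\mathcal V_n:=\T^N\times E_n^-\times E_n^+$, where $\T^N=X/2\pi\Z^N$, and write
$\Phi_n^c:=\{z\in\mathcal V_n:\Phi_n(z)\le c\}$. Let $K_n$ be the set of
critical points of $\Phi_n$ in $\Phi_n^{M+1}$. Recall that $m$ is the number of
geometrically distinct elements of $\mathscr Z$.

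\medbreak

{\em Claim I: for $n$ large, $K_n$ has at most $m$ points, all of them
nondegenerate.} A sequence of degenerate points $z_n\in K_n$ is excluded by
Proposition~\ref{compact} and Lemma~\ref{hessian}, with $\tilde z_n=z_n$. Assume
that $K_n$ contains $m+1$ different points for infinitely many $n$. By
Proposition~\ref{compact} and the pigeonhole principle, along a subsequence two
of them have representatives $z_n\ne\tilde z_n$ in $E_n$ converging to the same
element of $\mathscr Z$. But
$B_n(\tilde z_n-z_n)=\nabla\Phi_n(\tilde z_n)-\nabla\Phi_n(z_n)=0$,
contradicting Lemma~\ref{hessian}.

\medbreak

{\em Claim II: for $n$ large, the set
$\{z\in\Phi_n^{M+1}:\|\nabla\Phi_n(z)\|\le1\}$ is compact.} By
Lemma~\ref{euler}{\em (i)} and {\em (iii)}, on this closed set both
$|z(t)-z(0)|$ and $P_n(y(0))$ are bounded by a constant $C$ depending only on
$M$. Since $P_n=n$ outside a ball, $y(0)$ is bounded as well as soon as $n>C$.

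\medbreak

{\em Conclusion.} Fix $n$ as in both claims, and choose $b\in\,]M,M+1[$ so that
$\pm b$ are regular values of $\Phi_n$. By Lemma~\ref{morse},
$$
m\ge\dim H_*(\Phi_n^b,\Phi_n^{-b})\,.
$$
Let $\B$ be a closed ball in $E_n^-$, centered at the origin, and so large that
$Q+M\le-b$ on $\partial\B$. By~(\ref{saddle}), the inclusion and the projection
along $E_n^+$ define maps of pairs
$$
\big(\T^N\times\B,\T^N\times\partial\B\big)\longrightarrow
\big(\Phi_n^b,\Phi_n^{-b}\big)\longrightarrow
\big(\T^N\times E_n^-,\T^N\times(E_n^-\setminus\{0\})\big)\,.
$$
Their composition is a homotopy equivalence on each member of the pair, and so
it induces an isomorphism in homology. Hence, the first map is injective in
homology, and the K\"unneth formula gives
$$
m\ge\dim H_*(\T^N\times\B,\T^N\times\partial\B)
=\dim H_*(\T^N)\cdot\dim H_*(\B,\partial\B)=2^N,
$$
as claimed.
\end{proof}

\section{Appendix: Two classical results}\label{appendix}

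We state here the two results quoted above. The first one is Kamke's
convergence theorem, which takes the place of continuous dependence when
uniqueness fails; see~\cite[Chapter~II, Theorem~3.2]{Har}.

\begin{lemma}\label{kamke}
Let $F:\R\times\R^d\to\R^d$ be continuous, and let $z_k$ be noncontinuable
solutions of $\dot z=F(t,z)$ with $z_k(0)\to\zeta$. Then there are a
noncontinuable solution $z$ with $z(0)=\zeta$ and a subsequence of $z_k$ which
converges to $z$ uniformly on each compact interval where $z$ is defined.
\end{lemma}

The second one is the weakest form of the Morse inequalities;
see~\cite[Chapter~I, Section~4]{Cha} or~\cite[Chapter~8]{MawWil}. Homology is
singular, with real coefficients, and $\dim H_*$ is the sum of the dimensions in
all degrees. The compactness assumption below implies the Palais\,--\,Smale
condition on $\phi^{-1}([\alpha,\beta])$.

\begin{lemma}\label{morse}
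Let $\phi$ be a $C^2$ function on a complete finite-dimensional Riemannian
manifold without boundary, and let $\alpha<\beta$ be regular values. Assume that
the set $\{\alpha\le\phi\le\beta,\ \|\nabla\phi\|\le1\}$ is compact, and that
the critical points it contains are nondegenerate. Then their number is at least
$\dim H_*(\{\phi\le\beta\},\{\phi\le\alpha\})$.
\end{lemma}

\medbreak

\noindent Mathematics Subject Classification (2020): 34C25, 37J46

\medbreak

\noindent Keywords: Poincar\'e\,--\,Birkhoff theorem, avoiding rays condition,
discrete action, penalization.

\end{document}
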